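# The Complete Short Chain Expansion: Convergent Series for Polymer Networks of Any Topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive all terms of the short chain expansion for self-avoiding polymer networks of arbitrary topology. Earlier work gave the leading term, for networks that become a star when the short chains are contracted. In each order of renormalized perturbation theory, the partition sum at fixed chain lengths is a convergent series. Its terms are products of a short chain coefficient and an operator insertion in the long chains. At the fixed point, each level of the series is governed by a finite matrix of exponents.

We obtain a product formula for any number of length scales, and two correction exponents. A short bridge with at least two long chains at each end, $f$ in all, gives a correction with exponent $1-(f-2)\epsilon/8+O(\epsilon^2)$, where $\epsilon=4-d$. The mixed second virial coefficient of a bimodal solution has a correction with exponent $\omega\nu$, to all orders in $\epsilon$.

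## I. INTRODUCTORY PART

### A. Introduction

An operator product expansion [1] describes a small object, seen from far away, by a series of local operators. The first term fixes a scaling law. The other terms tell how fast this law is approached and how the inner structure of the object becomes visible.

Polymers in a good solvent are described by the zero component limit of $\phi^4$ theory [2]. Let a network $\mathcal G$ have $L_{\mathcal G}$ loops and vertices $v$ with $f_v$ legs. If all chain lengths are of order $S$, its partition sum obeys [3,4]

$$
\mathcal Z_{\mathcal G}\sim S^{\gamma_{\mathcal G}-1},\qquad \gamma_{\mathcal G}-1=-\nu dL_{\mathcal G}+\sum_v\sigma_{f_v}. \tag{1.1}
$$

Von Ferber [5] considered a subnetwork $\mathcal A$ of chains with length $S_1$ much smaller than the length $S_2$ of the others. He proved, to all orders of perturbation theory, that

$$
\mathcal Z_{\mathcal G}(S_1,S_2)\sim S_1^{\gamma_{\mathcal G}-\gamma_{\mathcal G/\mathcal A}}\,\mathcal Z_{\mathcal G/\mathcal A}(S_2), \tag{1.2}
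$$

provided that the contracted network $\mathcal G/\mathcal A$ is a star. The case of loops in $\mathcal G/\mathcal A$ is left open in the conclusions of [5]. That work also gives no term beyond the first and no remainder estimate.

The loop case is needed in applications. The tightness of a figure-eight polymer is derived from (1.2), used as a scaling assumption [6]. Simulated theta graphs typically have two short arms and so contract to a ring [7].

Here we remove both restrictions. The network and the set of short chains are arbitrary, and all terms of the expansion are constructed. We show that the series converges in every order of the coupling, and that its levels are renormalized separately.

The starting point comes from field theory. Large mass expansions of single Feynman integrals are organized by hard subgraphs [8], or by regions [9]. We borrow this idea, together with Hepp sectors and Speer's analytic regularization [10]. The theorem of [8] is an asymptotic statement at fixed masses, which cannot simply be transformed to fixed chain lengths. We therefore prove what we need about single diagrams directly. Order by order convergence is also known for the ordinary short distance expansion [11]. Our new results concern the sum of all diagrams of a network: its factorization, its renormalization and its exponents.

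The rest of this chapter defines the model, states the theorem and treats an example. Chapter II constructs the terms of the series. Chapter III proves the theorem, and chapter IV draws the consequences. The appendices contain the properties of graph amplitudes that we use.

### B. Model, notation, and main result

A network is a finite multigraph whose edges are labelled, oriented chains $a$ of lengths $S_a$. It is connected, except in section IV C. The chains are Gaussian, with the Edwards interaction [12]

$$
\frac u2\sum_{a,b}\int ds\,ds'\,\delta^d\big(r_a(s)-r_b(s')\big).
$$

We choose units in which the free propagator is $s^{-d/2}e^{-\pi r^2/s}$.

A *diagram* $D$ of order $n$ is obtained by marking $2n$ points on the chains, pairing them into *chords*, and identifying the two points of each chord. The points cut the chains into *lines* $\ell$ of lengths $s_\ell$. The partition sum per unit volume is the sum over connected diagrams

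$$
\mathcal Z_{\mathcal G}(S;u)=\sum_D(-u)^nI_D,\qquad I_D=\int d\mu_S(s)\,U_D(s)^{-d/2}, \tag{1.3}
$$

$$
d\mu_S=\prod_a\delta\Big(S_a-\sum_{\ell\in a}s_\ell\Big)\prod_\ell ds_\ell .
$$

Here $U_D$ is the Symanzik polynomial. The integral converges for $\mathrm{Re}\,d<0$ and is continued meromorphically. It is homogeneous in the lengths, of degree $(n\epsilon-dL_{\mathcal G})/2$.

Like [5], we use the multiplicative renormalizability of networks [3,4]. We take it in the following form.

**(R)** There are series $z_u,z_S,z_f=1+O(g)$, with coefficients meromorphic at $\epsilon=0$, such that for every network and all positive lengths
$$\mathcal Z^R_{\mathcal G}=\prod_vz_{f_v}\,\mathcal Z_{\mathcal G}(z_SS;\,z_ug)$$
is *finite*. This means that it is holomorphic at $\epsilon=0$ in each order of $g$. The renormalization group functions are finite as well.

In field theory (R) is formulated for Laplace transforms. A further subtraction for a subgraph that contains a whole chain is polynomial in the variable conjugate to that chain's length. It therefore has no effect at positive lengths.

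Homogeneity allows us to write

$$
\mathcal Z^R_{\mathcal G}=z_{\mathcal G}\,\mathcal Z_{\mathcal G}(S;\hat u),\qquad \hat u=gz_uz_S^{\epsilon/2},\qquad z_{\mathcal G}=z_S^{-dL_{\mathcal G}/2}\prod_vz_{f_v}. \tag{1.4}
$$

It also gives the renormalization group equation

$$
\sum_aS_a\partial_{S_a}\mathcal Z^R_{\mathcal G}=\Big[\beta\,\partial_g-\frac{dL_{\mathcal G}}2-\beta\,\partial_g\ln z_{\mathcal G}\Big]\mathcal Z^R_{\mathcal G},\qquad \beta=\frac{\epsilon\,\hat u}{2\,\partial_g\hat u}. \tag{1.5}
$$

Let $g^*$ be the nontrivial zero of $\beta$. Up to terms $O(\epsilon^2)$, the standard values are [3,13]

$$
g^*=\frac\epsilon8,\qquad \omega\nu:=-\beta'(g^*)=\frac\epsilon2,\qquad \sigma_f=-f(f-2)\frac{\epsilon}{16}.
$$

A star on a finite quantity means that $g=g^*(\epsilon)$ has been inserted. The result is a formal power series in $\epsilon$, and powers such as $\lambda^{\theta(\epsilon)}$ are expanded accordingly. By (1.5), $\mathcal Z^*_{\mathcal G}$ is homogeneous of degree $\gamma_{\mathcal G}-1$. The symbol $O_*(\lambda^N)$ means that each coefficient of the series is $O(\lambda^N)$ times a power of $|\ln\lambda|$.

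Divide the chains into two nonempty sets. The short chains $\mathcal A$ have lengths $\lambda S_{\mathcal A}$, and the long chains $\mathcal B$ have lengths $S_{\mathcal B}$. The connected components of $\mathcal A$ are called *clusters*, and $L_{\mathcal A}$ is their total number of loops. In $\mathcal G/\mathcal A$ each cluster is contracted to a vertex.

Chapter II defines operators $O$, each with a *level* $N(O)\ge0$, a coefficient $C_O$ and a long chain partition sum $\mathcal Z_O$. Each level contains finitely many operators.

**Theorem.** For every network $\mathcal G$ and every choice of $\mathcal A$,

$$
\mathcal Z^R_{\mathcal G}(\lambda S_{\mathcal A},S_{\mathcal B})=\sum_{N=0}^\infty T_N^R,\qquad T_N^R=z_{\mathcal G}\sum_{N(O)=N}C_O(\lambda S_{\mathcal A};\hat u)\,\mathcal Z_O(S_{\mathcal B};\hat u), \tag{1.6}
$$

with the following properties.

**(a)** Each $T^R_N$ is finite. In each order $g^n$ the series converges absolutely for $0<\lambda<\lambda_n$, uniformly for $\epsilon$ in a disc around $0$. Here $\lambda_n>0$ may depend on the network and on the lengths $S$. Each Taylor coefficient of $T_N^R$ in $g$ and $\epsilon$ is $\lambda^{N-2L_{\mathcal A}}$ times a polynomial in $\ln\lambda$.

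**(b)** The leading term is

$$
T_0^R=\prod_{\text{clusters }c}C^R_c(\lambda S_c)\;\mathcal Z^R_{\mathcal G/\mathcal A}(S_{\mathcal B}). \tag{1.7}
$$

The factor $C^R_c$ is finite. It depends only on the cluster and on the numbers of long chain ends at its vertices.

**(c)** At the fixed point,

$$
\mathcal Z^*_{\mathcal G}(\lambda S_{\mathcal A},S_{\mathcal B})=\lambda^{\gamma_{\mathcal G}-\gamma_{\mathcal G/\mathcal A}}\sum_{N=0}^\infty\mathbf C_N(S_{\mathcal A})^{T}\,\lambda^{\Theta_N}\,\mathbf Z_N(S_{\mathcal B}). \tag{1.8}
$$

The vectors $\mathbf C_N,\mathbf Z_N$ have finitely many components, which are power series in $\epsilon$. So are the entries of the constant matrix $\Theta_N$. We have $\Theta_0=0$, and at $\epsilon=0$ the only eigenvalue of $\Theta_N$ is $N$. In each order of $\epsilon$ the series converges for small $\lambda$.

### C. An example with a long loop

Take a figure-eight with loops of lengths $S_1\ll S_2$, and one chord between the loops. Its amplitude is

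$$
I=(S_1S_2)^{-d/2}\int_0^{S_1}\!ds\int_0^{S_2}\!dt\,\Big[\frac{s(S_1-s)}{S_1}+\frac{t(S_2-t)}{S_2}\Big]^{-d/2}.
$$

The chord can meet the long loop near one of its two ends, or far from both. Only the first possibility is a correction to the vertex, which is the difficulty noted in [5]. Expanding the integrand in each region gives, with Euler's function $B$,

$$
\begin{aligned}
(S_1S_2)^{d/2}I={}&\frac{2S_1^{\epsilon/2}}{1-\epsilon/2}\,B\big(\tfrac\epsilon2,\tfrac\epsilon2\big)\\
&+\frac{S_1}{S_2}\Big[S_2^{\epsilon/2}B\big(\tfrac\epsilon2-1,\tfrac\epsilon2-1\big)+d\,S_1^{\epsilon/2}B\big(3,-\tfrac\epsilon2\big)B\big(1+\tfrac\epsilon2,1+\tfrac\epsilon2\big)\Big]+\dots
\end{aligned}
$$

The first term comes from the two ends and contributes to (1.7). The distant contact gives the first term in the bracket, so it is smaller by a factor $S_1/S_2$. It has a pole $8/\epsilon$, which is cancelled by the next term from the ends. The bracket tends to $4\ln(S_2/S_1)$ plus a constant.

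Thus a distant contact defines a new operator of higher level, and the extra poles cancel within a level. We now show this in general.

## II. SUMMATION OVER HARD SUBGRAPHS

### A. Hard and soft amplitudes

A line of $D$ is short or long according to its chain. A *hard subgraph* $h$ is a set of lines that contains all short lines and omits at least one line of each long chain. The *soft graph* $D/h$ results from contracting each component of $h$ to a vertex. An end of a line of $D/h$ that is attached to $h$ is a *leg*.

Give each line the resistance $s_\ell$. For legs $i<j$ attached to the same component, let $R_{ij}$ be the effective resistance in $h$ between their points of attachment. Let $\tau_a$ be the total length of the lines of $h$ on the long chain $a$. Appendix A 1 shows that

$$
U_D=U_h\cdot W_{D/h}(R,s). \tag{2.1}
$$

Here $W_{D/h}(x,s)$ is a polynomial in variables $x_{ij}$ and in the lengths of the soft lines. It is determined by the soft graph and its legs, and $W_{D/h}(0,s)=U_{D/h}(s)$.

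For multi-indices $k=(k_{ij})$ and $r=(r_a)$ we define

$$
H_h^{k,r}(S_{\mathcal A})=\int d\mu_{S_{\mathcal A}}\prod_{\text{long }\ell\in h}ds_\ell\;U_h^{-d/2}\,\frac{R^k(-\tau)^r}{k!\,r!}, \tag{2.2}
$$

$$
K_{D/h}^{k,r}(S_{\mathcal B})=\partial^r_{S_{\mathcal B}}\int d\mu_{S_{\mathcal B}}\;\partial_x^k\,W_{D/h}^{-d/2}\Big|_{x=0}. \tag{2.3}
$$

In momentum space, $\partial_x^k$ inserts $\prod(p_i\cdot p_j)^{k_{ij}}$, where $p_i$ is the momentum of leg $i$.

The long lines in (2.2) run from $0$ to $\infty$. To define the integrals we multiply the integrands by

$$
\prod_\ell s_\ell^{\alpha_\ell}\,(M_\ell+s_\ell)^{-\kappa_\ell}, \tag{2.4}
$$

with $M_\ell>0$. In (2.2), $\kappa_\ell=0$ on short lines. In (2.3), all $\kappa_\ell=0$. We continue meromorphically in $(d,\alpha,\kappa)$, put $\kappa=0$, and then put $\alpha=0$.

Let $F_{\mathcal A}$ be the number of short chains, $|h|$ the number of lines of $h$, and $L(h)$ its number of loops. Put

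$$
e(h)=|h|-F_{\mathcal A}-\frac d2L(h)+\sum_{\ell\in h}(\alpha_\ell-\kappa_\ell). \tag{2.5}
$$

We call $d$ *generic* if $Ld/2\notin\mathbb Z$ for $1\le L\le L(D)$. A *cut line* is a line that lies on no loop. The following is proved in appendices A 2 and A 3.

**Lemma 1.** Let $\kappa=0$.

1. $H_h^{k,r}$ is independent of the $M_\ell$, and homogeneous of degree $e(h)+|k|+|r|$.
2. $H_h^{k,r}$ vanishes if $h$ has a long cut line. It also vanishes if $h$ has a nonempty set of long lines that meets the remaining lines in at most one vertex.
3. For generic $d$, both $H^{k,r}_h$ and $K^{k,r}_{D/h}$ are holomorphic at $\alpha=0$.

By part 2 we need only keep those $h$ in which every component contains a short line.

### B. Operators and their levels

Follow a long chain through $D$. The parts of it that lie in $h$ are intervals, possibly single points. An interval containing an end of the chain is a *stub* and carries one leg. Any other interval is a *strand* and carries two legs.

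The *pattern* $P$ of $h$ consists of two pieces of data.

- The *cores*, which are the sets of vertices of $\mathcal G$ in the various components of $h$. Each core contains a cluster, and each cluster lies in a core.
- The number $m_{ca}$ of strands of the long chain $a$ in the component with core $c$.

A *hard graph of pattern* $P$ is a pairing of marked points on the short chains, on one stub for each long chain end at a core, and on $m_{ca}$ numbered strands. A strand begins and ends at marked points, which may coincide. A stub is a single vertex or ends at a marked point. The connected components must be those prescribed by $P$.

A *soft graph of pattern* $P$ is a connected diagram of the long chains in which each core has become one vertex. In addition, $m_{ca}$ unpaired points of chain $a$ are identified with the vertex $c$.

A pair $(D,h)$ yields a hard and a soft graph of the same pattern, if we number the strands in their order along the chain. Conversely, given two such graphs, insert the stubs at the chain ends and insert the strands, in order, at the unpaired points. This recovers $(D,h)$ uniquely. The numbers of chords add, and every diagram has weight one in (1.3). Hence the sum over $(D,h)$ factorizes for each pattern.

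An *operator* is a triple $O=(P,k,r)$. Summing over the graphs of pattern $P$, we put

$$
C_O=\sum_{\text{hard}}(-u)^{\#\text{chords}}H^{k,r},\qquad \mathcal Z_O=\sum_{\text{soft}}(-u)^{\#\text{chords}}K^{k,r}. \tag{2.6}
$$

Let $m=\sum m_{ca}$. Let $\varphi\ge0$ be the number of vertices lost when the vertices of $\mathcal G/\mathcal A$ within each core are identified. The level of $O$ is

$$
N(O)=m+2\varphi+|k|+|r|. \tag{2.7}
$$

Clearly each level has finitely many operators.

To see why this is the right grading, let $h$ have $n_h$ chords. Every marked point adds one line, except that each strand has one line fewer than it has points. So $|h|=F_{\mathcal A}+2n_h-m$. Euler's relation then gives

$$
j:=L(h)-L_{\mathcal A}=n_h-m-\varphi .
$$

We have $j\ge0$, because $h$ contains all short lines and identifying vertices cannot lower the number of loops. At $\alpha=\kappa=0$, equation (2.5) becomes

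$$
e(h)+|k|+|r|=N(O)-\frac d2L_{\mathcal A}+\frac{j\epsilon}2,\qquad 0\le j\le n_h. \tag{2.8}
$$

Level zero has exactly one operator. Its cores are the clusters, it has no strands, and $k=r=0$. Its soft graphs are the diagrams of $\mathcal G/\mathcal A$. Its hard amplitudes factorize over the clusters, so

$$
\sum_{N(O)=0}C_O\,\mathcal Z_O=\prod_cC_c\;\mathcal Z_{\mathcal G/\mathcal A}. \tag{2.9}
$$

The factor $C_c$ involves only the cluster $c$ and its stubs. It does not depend on whether the long chains close into loops.

## III. THE SHORT CHAIN SERIES

### A. Convergence in generic dimension

**Proposition.** For every diagram there is $\lambda_D>0$, independent of $d$, such that for generic $d$ and $0<\lambda<\lambda_D$,

$$
I_D(\lambda S_{\mathcal A},S_{\mathcal B})=\sum_h\lambda^{e(h)}F_h(\lambda),\qquad F_h=\sum_{k,r}\lambda^{|k|+|r|}H^{k,r}_h(S_{\mathcal A})\,K^{k,r}_{D/h}(S_{\mathcal B}). \tag{3.1}
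$$

Near any $d_0$, some power of $d-d_0$ times $F_h$ is jointly holomorphic in $d$ and in $|\lambda|<\lambda_D$.

*Step 1: form of the series.* Insert the factor (2.4) in $I_D$, with $M_\ell=\lambda$ and with $\kappa_\ell=0$ on short lines. Call the result $J(\lambda)$. Appendix A 2 writes $J$ as a finite sum of the integrals evaluated in appendix B. This gives

$$
J(\lambda)=\sum_h\lambda^{e(h)}F_h(\lambda;d,\alpha,\kappa), \tag{3.2}
$$

where $F_h$ is holomorphic in $|\lambda|<\lambda_D$. The radius does not depend on $(d,\alpha,\kappa)$. In these parameters $F_h$ is meromorphic, with poles of bounded order on the hyperplanes

$$
e(h)-e(h')\in\mathbb Z,\qquad |X|-\frac d2L(X)+\sum_{\ell\in X}\alpha_\ell\in\{0,-1,\dots\}. \tag{3.3}
$$

Here $h'\ne h$ is a hard subgraph that contains $h$ or is contained in it, and $X$ is a nonempty set of lines. Each of these equations involves the $\alpha_\ell$, even when all $\alpha_\ell$ are set equal.

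*Step 2: the coefficients.* Fix $h$ and an integer $q$, and put $\kappa_\ell=0$ for $\ell\notin h$. Rescale $s_\ell\to\lambda s_\ell$ for $\ell\in h$. By (2.1),

$$
J=\lambda^{e(h)}\int d\mu_{S_{\mathcal A}}\prod_{\text{long }\ell\in h}ds_\ell\prod_{\ell\in h}\frac{s_\ell^{\alpha_\ell}}{(1+s_\ell)^{\kappa_\ell}}\;U_h^{-d/2}\;\Psi(\lambda R,\,S_{\mathcal B}-\lambda\tau), \tag{3.4}
$$

where

$$
\Psi(x,S)=\int d\mu_S\prod_{\ell\notin h}s_\ell^{\alpha_\ell}\,\big[W_{D/h}(x,s)\big]_+^{-d/2}.
$$

The subscript denotes the positive part, and $\Psi=0$ if some $S_a\le0$.

Choose $-\mathrm{Re}\,d/2>q$ and all $\mathrm{Re}\,\alpha_\ell>q$. Substitute $s_\ell=S_a\xi_\ell$ in $\Psi$. Each long chain has at least one soft line, so this produces a factor $(S_a)_+^{c_a}$ with $\mathrm{Re}\,c_a>q$. It multiplies an integral over fixed simplices. Therefore $\Psi$ is $q$ times continuously differentiable for all real $(x,S)$, and its derivatives grow at most polynomially.

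Both $R_{ij}$ and $\tau_a$ are bounded by $\sum_{\ell\in h}s_\ell$. Taylor's formula in $\lambda$ thus approximates $\Psi(\lambda R,S_{\mathcal B}-\lambda\tau)$ with an error of at most $\lambda^q$ times a polynomial in the hard lengths. For large enough $\mathrm{Re}\,\kappa_\ell$ on the long lines of $h$, this polynomial is integrable in (3.4). Hence, on an open set of the remaining parameters,

$$
J=\lambda^{e(h)}\Big[\sum_{|k|+|r|<q}\lambda^{|k|+|r|}H^{k,r}_hK^{k,r}_{D/h}+O(\lambda^q)\Big], \tag{3.5}
$$

with the regularized amplitudes at $M_\ell=1$.

For almost all $\alpha$, no two of the exponents $e(h')$ differ by an integer. An asymptotic expansion in distinct powers of $\lambda$ is unique. Comparing (3.2) and (3.5) therefore identifies the first $q$ Taylor coefficients of $F_h$. The identity extends by meromorphic continuation, in particular to $\kappa=0$. Since $q$ is arbitrary, $F_h$ is the series in (3.1), still with the regulator $\alpha$.

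*Step 3: removal of the regulator.* Put $\kappa=0$ and give all $\alpha_\ell$ a common value $\alpha$. Near $d=d_0$ and $\alpha=0$, $F_h$ is a holomorphic function of $(\lambda,d,\alpha)$ divided by a power of $\alpha$ and by linear factors that depend on $d$.

By Lemma 1, every Taylor coefficient of $F_h$ is regular at $\alpha=0$ for generic $d$. So the numerator is divisible by that power of $\alpha$, and we may put $\alpha=0$ throughout $|\lambda|<\lambda_D$. By appendix A 2, $J$ is also regular there, with value $I_D$. This proves the proposition. ∎

### B. Renormalization

Sum (3.1) over all diagrams and use the bijection of section II B. This gives (1.6) in each order of $g$ for small $\epsilon\ne0$. Only finitely many diagrams contribute to a given order.

By (2.8), the coefficient of $g^n$ in $\mathcal Z^R_{\mathcal G}$ has the form

$$
\lambda^{-dL_{\mathcal A}/2}\sum_{j=0}^n\lambda^{j\epsilon/2}B_j(\lambda,\epsilon). \tag{3.6}
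$$

A fixed power of $\epsilon$ times $B_j$ is holomorphic for $|\lambda|<\lambda_n$ and $\epsilon$ in a disc. The terms $\lambda^N$ of the $B_j$ make up $T^R_N$.

Expand (3.6) in a Laurent series in $\epsilon$. Each coefficient is a finite sum

$$
\lambda^{-2L_{\mathcal A}}\sum_if_i(\lambda)\,(\ln\lambda)^i, \tag{3.7}
$$

with $f_i$ holomorphic in $|\lambda|<\lambda_n$. By (R), the coefficients of negative powers of $\epsilon$ vanish for all small $\lambda>0$. A sum (3.7) can vanish only if every $f_i$ vanishes, as one sees from its leading term at $\lambda\to0$. So the poles cancel separately for each power $\lambda^N$. Every $T_N^R$ is finite, and has the stated logarithmic form.

Take $\lambda<\lambda'<\lambda_n$. On a small circle around $\epsilon=0$, Cauchy's inequality bounds the $g^n$ coefficient of $T_N^R$ by $\mathrm{const}\cdot(\lambda/\lambda')^N$. The constant may depend on $\lambda$, but not on $N$. The maximum principle extends this bound to the whole disc. This proves (a).

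For (b), let $f(c)$ be the number of long chain ends at the cluster $c$, and $L_c$ its number of loops. Put

$$
C_c^R=z_S^{-dL_c/2}\,z_{f(c)}^{-1}\prod_{v\in c}z_{f_v}\;C_c(S_c;\hat u).
$$

Then (1.4) and (2.9) give (1.7).

Now apply (a) to the network that consists of $c$ and $f(c)$ dangling long chains. Its leading term is $C_c^R$ times the renormalized partition sum of a star. The latter is $1+O(g)$ and finite. Hence $C_c^R$ is finite, which proves (b).

### C. The fixed point

The separate factors in (1.6) have poles, so we cannot insert $g^*$ into them. We use only the fact that each level has finite rank.

Write $x$ for the short lengths and $y$ for the long lengths. If level $N$ has $p$ operators, then by (1.6)

$$
\det\big[T^R_N(x_i,y_j)\big]_{i,j=1}^{p+1}=0
$$

for all choices of points. The entries are power series in $g$ and $\epsilon$, so the identity survives the substitution $g=g^*(\epsilon)$.

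Let $V$ be the module over $\mathbb R[[\epsilon]]$ spanned by the functions $T^*_N(x,\cdot)$. Choose a nonvanishing minor of maximal size, with points $y_1,\dots,y_{p'}$. An element of $V$ is determined by its values at these points, so $V$ embeds in $\mathbb R[[\epsilon]]^{p'}$. Since $\mathbb R[[\epsilon]]$ is a principal ideal domain, $V$ has a finite basis $\mathbf Z_N$. Thus

$$
T_N^*(x,y)=\mathbf C_N(x)^T\,\mathbf Z_N(y).
$$

The coordinates of an element of $V$ are fixed linear combinations of its values at the $y_j$. The coefficients of these combinations have poles of finite order in $\epsilon$.

Order by order in $u$, each level has the same degree of homogeneity as $\mathcal Z_{\mathcal G}$. It therefore satisfies (1.5), and

$$
T^*_N(\rho x,\rho y)=\rho^{\gamma_{\mathcal G}-1}T_N^*(x,y). \tag{3.8}
$$

So dilations preserve $V$, and $\mathbf Z_N(\rho y)=M(\rho)\mathbf Z_N(y)$ with $M(\rho\rho')=M(\rho)M(\rho')$.

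By (a) and (3.8), each $\epsilon$ coefficient of $\mathbf Z_N(\rho y_j)$ is $\rho^{-N-2L_{\mathcal G/\mathcal A}}$ times a polynomial in $\ln\rho$. The same is then true of $M(\rho)$. It follows that $M(\rho)=\rho^{E}$, with $E=M'(1)$. At $\epsilon=0$ the only eigenvalue of $E$ is $-N-2L_{\mathcal G/\mathcal A}$.

Put $\Theta_N=\gamma_{\mathcal G/\mathcal A}-1-E$. Then (3.8) gives

$$
T^*_N(\lambda x,y)=\lambda^{\gamma_{\mathcal G}-1}T_N^*(x,y/\lambda)=\lambda^{\gamma_{\mathcal G}-\gamma_{\mathcal G/\mathcal A}}\,\mathbf C_N(x)^T\lambda^{\Theta_N}\mathbf Z_N(y).
$$

For $N=0$ the basis is $\mathcal Z^*_{\mathcal G/\mathcal A}$, so $\Theta_0=0$. Only finitely many orders of $g$ enter a given order of $\epsilon$, so convergence follows from (a). This proves (c) and completes the proof of the theorem. ∎

## IV. CONSEQUENCES AND CONCLUSION

### A. Loops and many length scales

The theorem gives (1.2) for all networks, with relative error $O_*(S_1/S_2)$. For the figure-eight, (1.1) and $\sigma_2=0$ yield

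$$
\mathcal Z^*_{8}(S_1,S_2)=\mathrm{const}\cdot S_1^{-\nu d+\sigma_4}\,\mathcal Z^*_{\rm ring}(S_2)\,\big[1+O_*(S_1/S_2)\big].
$$

This is the law used in [6], now established to all orders in $\epsilon$.

More generally, divide the chains into classes $1,\dots,w$. Give class $j$ the lengths $\Lambda_jS^{(j)}$, where $\Lambda_j=\lambda_j\cdots\lambda_{w-1}$ and $\Lambda_w=1$. Let $\mathcal G_j$ be the network with the classes $1,\dots,j$ contracted, and put $\gamma_{\mathcal G_w}=1$. For $j<w$, let $C_j^*$ be the leading coefficient of class $j$ in $\mathcal G_{j-1}$. Put $C_w^*=\mathcal Z^*_{\mathcal G_{w-1}}$.

**Corollary 1.** However the ratios $\lambda_j$ tend to zero,

$$
\mathcal Z^*_{\mathcal G}=\prod_{j=1}^w\Lambda_j^{\gamma_{\mathcal G_{j-1}}-\gamma_{\mathcal G_j}}\,C_j^*(S^{(j)})\;\Big[1+\sum_jO_*(\lambda_j)\Big]. \tag{4.1}
$$

*Proof.* Take $\kappa=0$ and a common $\alpha$. In the construction of appendix A 2, give class $j$ the leading value $\Lambda_j$, and include all the $\Lambda_j$ in the ordering. The sector variables between $\Lambda_j$ and $\Lambda_{j+1}$ then form a group with product $\lambda_j$. Within a group, the differences of the exponents depend on $\alpha$.

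Apply appendix B to these groups. Take the constant Laurent term in $\alpha$, and then a Laurent coefficient in $\epsilon$. The result is a polynomial in the $\ln\lambda_j$ and the $1/\lambda_j$, whose coefficients are holomorphic in a polydisc around $\lambda_1=\dots=\lambda_{w-1}=0$. Hence each $\epsilon$ coefficient of

$$
Y=\mathcal Z^*_{\mathcal G}\prod_{j<w}\lambda_j^{-(\gamma_{\mathcal G}-\gamma_{\mathcal G_j})}
$$

has this form too.

By the theorem, $Y$ has a limit when a single $\lambda_j$ tends to zero. So no negative power of $\lambda_j$ occurs, and every term containing $\ln\lambda_j$ is divisible by $\lambda_j$. Consequently $Y=Y_0+\sum_jO_*(\lambda_j)$ jointly. We find $Y_0$ by taking the limits in the order $\lambda_1,\lambda_2,\dots$ and using (1.7) each time. This gives (4.1). ∎

### B. The first correction at a short bridge

Let $\mathcal A$ be a single chain of length $S_1$ between a left and a right vertex. Number four of the attached long chain ends $1,\dots,4$. Keep $f_L$ further ends at the left and $f_R$ at the right, so that $f=f_L+f_R+4$.

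Let $\mathcal Z_{ij|kl}$ belong to the network with the ends $i,j$ at the left and $k,l$ at the right. These networks all have the same contraction and the same factor $z_{\mathcal G}$. Consider

$$
\mathcal Y=\mathcal Z_{12|34}+\mathcal Z_{34|12}-\mathcal Z_{13|24}-\mathcal Z_{24|13}.
$$

**Corollary 2.** There is an exponent

$$
\theta=1-\frac{(f-2)\,\epsilon}{8}+O(\epsilon^2) \tag{4.2}
$$

such that, whatever the rest of the network,

$$
\mathcal Y^*(\lambda S_1,S_{\mathcal B})=\lambda^{\gamma_{\mathcal G}-\gamma_{\mathcal G/\mathcal A}}\big[\lambda^{\theta}\,\mathcal Y_1^*(S_1,S_{\mathcal B})+O_*(\lambda^2)\big].
$$

Here $\mathcal Y_1^*$ is the level one term. It is nonzero, for example, if the ends $1,2$ close into one loop and $3,4$ into another.

*Proof.* The coefficients at level zero, and those at level one with a strand, depend only on the numbers of stubs. They cancel in $\mathcal Y$. The terms with $|r|=1$ cancel too, because each end lies at the left equally often with either sign.

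The remaining operators insert $p_i\cdot p_j$. Call their partition sums $\mathcal Z_{(ij)}$. Their coefficients are $C_{LL}$, $C_{RR}$ or $C_{LR}$, according to the sides of $i$ and $j$. The alternating sum leaves the single product

$$
\mathcal Y_1=-2\,C_Q\,\big[\mathcal Z_{(12)}+\mathcal Z_{(34)}-\mathcal Z_{(13)}-\mathcal Z_{(24)}\big],\qquad C_Q=C_{LR}-\tfrac12(C_{LL}+C_{RR}).
$$

Let the ends $1,2$ form a loop of length $S_2$ and $3,4$ a loop of length $S_3$, with the other long chains dangling. At $u=0$ the bracket is

$$
-\frac d2\Big(\frac1{S_2}+\frac1{S_3}\Big)(S_2S_3)^{-d/2}.
$$

So $\mathcal Y_1^R$ is finite and invertible. Hence the ratio $C_Q(\lambda S;\hat u)/C_Q(S;\hat u)$ is finite, and so is $S\partial_S\ln C_Q$.

This logarithmic derivative depends only on $\hat uS^{\epsilon/2}$. It is therefore annihilated by $S\partial_S-\beta\partial_g$, and is constant at $g^*$. Thus $\mathcal Y_1^*$ is a pure power of $S_1$, for every network.

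It remains to compute one loop. The coefficient $C_Q$ is the sum of the hard amplitudes for the arrangement $12|34$, with the insertion

$$
Q=\tfrac14(R_{13}+R_{14}+R_{23}+R_{24})-\tfrac12(R_{12}+R_{34}).
$$

Write $S$ for $S_1$. Without chords, $Q=S$. Chords within one stub, or between stubs on the same side, vanish by Lemma 1. The other chords are listed below, and their resistances follow from the series and parallel rules.

In the first row $x$ is the distance between the two points, and the measure is $(S-x)\,dx$. In the other rows $x$ and $y$ locate the two points, in the order named. A point on a stub is measured from its vertex. A point on the bridge is measured from the vertex carrying the stub.

| Chord joins | Number | $U$ | $Q$ | Pole of $\int U^{-d/2}$ | Pole of $S^{-1}\!\int U^{-d/2}Q$ |
|---|---|---|---|---|---|
| bridge, bridge | $1$ | $x$ | $S-x$ | $-2/\epsilon$ | $-4/\epsilon$ |
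| numbered stub, bridge | $4$ | $x+y$ | $S-y$ | $2/\epsilon$ | $2/\epsilon$ |
| other stub, bridge | $f_L+f_R$ | $x+y$ | $S-y+xy/U$ | $2/\epsilon$ | $2/\epsilon$ |
| numbered, numbered | $4$ | $x+y+S$ | $-xy/(2U)$ | $-2/\epsilon$ | $-1/(2\epsilon)$ |
| numbered, other | $2(f_L+f_R)$ | $x+y+S$ | $Sy/U$ | $-2/\epsilon$ | $-1/\epsilon$ |
| other, other | $f_Lf_R$ | $x+y+S$ | $S(x+y)/U$ | $-2/\epsilon$ | $-2/\epsilon$ |

The last three rows follow from Dirichlet's integral

$$
\int_0^\infty\!\!\int_0^\infty\frac{x^{a-1}y^{b-1}\,dx\,dy}{(x+y+S)^{c}}=\frac{\Gamma(a)\Gamma(b)\Gamma(c-a-b)}{\Gamma(c)}\,S^{a+b-c}.
$$

Keeping the poles at order $u$, we find

$$
C_c=1+2(f_L+1)(f_R+1)\frac{uS^{\epsilon/2}}\epsilon,\qquad C_Q=S\Big[1+2(f_Lf_R-1)\frac{uS^{\epsilon/2}}{\epsilon}\Big].
$$

The first formula gives the exponent $(f_L+1)(f_R+1)g^*$, in agreement with (1.1). The second gives $1+(f_Lf_R-1)g^*$. Their difference is $1-(f-2)g^*$, which is (4.2). ∎

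The simplest case compares a theta graph having one short arm with a dumbbell having a short handle. Both contract to a figure-eight, and they have the same leading term. With two long chains of equal length $S_2$,

$$
\frac{\mathcal Z^*_{\rm theta}}{\mathcal Z^*_{\rm dumbbell}}=1-\big(4+O(\epsilon)\big)\Big(\frac{S_1}{S_2}\Big)^{1-\epsilon/4+O(\epsilon^2)}+O_*\big((S_1/S_2)^2\big).
$$

The arrangement of the chains at the bridge is thus forgotten more slowly than for Gaussian chains. One loop dimensions of operators with gradients are known in the $O(n)$ model [14]. Corollary 2 identifies a polymer observable that isolates such an operator.

### C. Osmotic pressure of a bimodal solution

The mixed second virial coefficient is

$$
A_{12}=-\frac{\mathcal Z_{12}(S_1,S_2)}{\mathcal Z(S_1)\,\mathcal Z(S_2)},
$$

where $\mathcal Z_{12}$ sums the connected diagrams of two free chains. Its linear growth in $S_2$ was predicted in [15] and studied in [16]. It was derived in [5] with end effects neglected.

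Our proofs of (a) and of the series (1.6) do not use that $\mathcal G$ is connected. The statement (R) holds for $\mathcal Z_{12}$ with $L_{\mathcal G}=-1$, since this is the usual four point function [13]. So $A^*_{12}$ has a short chain series, and each level is homogeneous of degree $\nu d$.

**Corollary 3.** To all orders in $\epsilon$,

$$
A^*_{12}=S_1^{\nu d}\Big[a_0\frac{S_2}{S_1}+a_1-a_2\Big(\frac{S_1}{S_2}\Big)^{\omega\nu}+O_*\Big(\frac{S_1}{S_2}\Big)\Big]. \tag{4.3}
$$

Up to terms $O(\epsilon^2)$, we have $a_0=\epsilon/8$ and $a_1=a_2=\epsilon/32$.

*Proof.* Level zero has no connected soft graph. Level one has a single operator, with one strand and $\mathcal Z_O=S_2\mathcal Z(S_2)$. This gives the first term.

At level two, a core containing an end of the long chain requires a long cut line, so it does not contribute. Three operators remain.

- One strand with $|r|=1$ gives $\partial_S(S\mathcal Z)$.
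- One strand with $p_1\cdot p_2$ replaces $s_\ell$ by $s_\ell+x$ on the marked line. Summing over the position of the mark applies $\sum s_\ell\partial_{s_\ell}$ to $U^{-d/2}$. This gives $-\frac d2u\,\partial_u\mathcal Z$.
- Two strands form a distinguished chord without its coupling. This gives $-\partial_u\mathcal Z$, with a coefficient that is $O(u^2)$.

Now $u\partial_u\mathcal Z=(2/\epsilon)S\partial_S\mathcal Z$. The level two part of $A^R_{12}$ therefore has the form

$$
t=c(S_1)+c'(S_1)\,y(S_2),\qquad y=S\partial_S\ln\mathcal Z^R .
$$

Put $v=\partial_gy$. It equals $S^{\epsilon/2}/(1-\epsilon/2)+O(g)$, so it is finite and invertible. Equation (1.5) gives $S\partial_Sy=\beta v$, and hence

$$
S_2\partial_{S_2}t=(c'\beta)\,v(S_2),\qquad S\partial_Sv=\beta\,\partial_gv+\beta'v.
$$

Since $t$ is finite, the product $c'\beta$ is finite. At the fixed point the second equation gives $v^*\propto S^{-\omega\nu}$. By homogeneity,

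$$
S_2\partial_{S_2}t^*=b\,S_1^{\nu d}\,(S_1/S_2)^{\omega\nu}.
$$

Integration yields (4.3), with $a_2=b/(\omega\nu)$.

For the amplitudes we use the second order result

$$
A_{12}=uS_1S_2-2u^2\int_0^{S_1}\!dx\int_0^{S_2}\!dx'\,(S_1-x)(S_2-x')(x+x')^{-d/2}+O(u^3).
$$

Let $\chi\propto x^{2+\epsilon/2}$ solve $\chi''''=x^{-d/2}$. The integral equals

$$
\chi(S_1+S_2)-\chi(S_1)-\chi(S_2)-S_1\chi'(S_2)-S_2\chi'(S_1).
$$

Its level two part is $\frac12S_1^2\chi''(S_2)-\chi(S_1)$. Therefore

$$
S_2\partial_{S_2}t=g^2S_1^2\,\frac{S_2^{\epsilon/2}}{1-\epsilon/2}+O(g^3).
$$

This gives $b=\epsilon^2/64+O(\epsilon^3)$ and $a_2=\epsilon/32+O(\epsilon^2)$. Since $t=O(g^2)$, we have $a_1-a_2=O(\epsilon^2)$. Finally $a_0=g^*+O(\epsilon^2)$. ∎

The exponent $\omega\nu$ usually describes the approach to the fixed point. Here it appears at the fixed point itself, because the short chain acts on the long one like a small change of its excluded volume. The idea of representing a small object by such local perturbations is familiar from small colloidal particles [17].

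### D. Conclusions

The short chain expansion holds for every network and every choice of short chains, to all powers of the length ratio. Loops of long chains leave the leading coefficient unchanged. Contacts with distant parts of the long chains enter as strands, and each strand raises the level by one. Chapter II and section III A work diagram by diagram. They therefore also give the bare series for an arbitrary matrix of couplings, including the networks of polymers and random walks used in [5] for harmonic diffusion.

Like the result of [5], ours is perturbative. We prove convergence in the length ratio in each order of $g$ or $\epsilon$. We do not show that the radius $\lambda_n$ stays away from zero as $n$ grows, and we make no claim about summing the series in $\epsilon$. The matrices $\Theta_N$ are shown to exist in general, but their eigenvalues have been evaluated only in the cases of sections IV B and IV C.

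## APPENDIX A: GRAPH AMPLITUDES

### 1. The Symanzik polynomial

The polynomial $U_D$ is the determinant of the quadratic form $\sum_\ell s_\ell p_\ell^2$ on the lattice of integer circulations of $D$. Equivalently [18],

$$
U_D=\sum_T\prod_{\ell\notin T}s_\ell, \tag{A1}
$$

where $T$ runs over the maximal forests.

The circulations of $h$ form a sublattice, whose quotient is the lattice of circulations of $D/h$. Take the Schur complement with respect to this sublattice. The determinant becomes $U_h$ times the determinant of the form minimized over the circulations of $h$.

If the legs inject currents $p_i$, the minimal energy in $h$ is $-\sum_{i<j}R_{ij}p_ip_j$, by Thomson's principle. This proves (2.1), with

$$
W_{D/h}(x,s)=\det\Big[\sum_{\ell\notin h}s_\ell p_\ell^2-\sum_{i<j}x_{ij}p_ip_j\Big].
$$

We also need Hepp's observation [10]. The complement of a maximal forest has at least $L(X)$ lines in any set $X$. For a nested family of sets, equality holds simultaneously for a forest that is built by successive extension.

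### 2. Sectors at fixed chain lengths

On each chain select a longest line, called *leading*. Give it the value $y=1$ on a long chain and $y=\lambda$ on a short chain. For all lines of chain $a$ write

$$
s_\ell=\frac{S_ay_\ell}{X_a},\qquad X_a=\sum_{\ell\in a}\frac{y_\ell}{y_{\rm leading}}.
$$

The other $y_\ell$ are *free*, and range between $0$ and the leading value. For a chain with $N_a$ lines, the measure becomes $S_a^{N_a-1}X_a^{-N_a}\prod_{\rm free}dy_\ell$.

Order the free $y_\ell$ together with the number $\lambda$:

$$
\zeta_1<\dots<\zeta_l<\zeta_{l+1}=1,\qquad \zeta_{i_0}=\lambda .
$$

Put $t_i=\zeta_i/\zeta_{i+1}$ and $h_i=\{\ell:y_\ell\le\zeta_i\}$. For $i\ge i_0$, the sets $h_i$ are distinct hard subgraphs. We have $y_\ell=\prod_{i:\,\ell\in h_i}t_i$ and

$$
\prod_{\rm free}dy_\ell=\prod_{\rm free}y_\ell\;\;\delta\Big(\ln\lambda-\sum_{i\ge i_0}\ln t_i\Big)\prod_i\frac{dt_i}{t_i}.
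$$

Call a rational function of $t$ a *unit* if it is regular and positive on the closed unit cube. Each $X_a$ is a unit. By (A1) and Hepp's observation,

$$
U_D=\text{unit}\cdot\prod_it_i^{L(h_i)}.
$$

Moreover, $\lambda+s_\ell$ is a unit times $\max(\lambda,y_\ell)$, and this maximum is the product of the $t_i$ with $i\ge i_0$ and $\ell\in h_i$.

Each sector of $J$ is therefore an integral of the form (B1) below. The constrained variables are the $t_i$ with $i\ge i_0$, and their exponents are $e(h_i)$. The others have the exponents

$$
|h_i|-\frac d2L(h_i)+\sum_{\ell\in h_i}\alpha_\ell .
$$

This gives (3.2) and (3.3).

If all chains are treated as long, the same construction has no constrained variables. It applies to $I_D$, to $J$ at fixed $\lambda$ and $\kappa=0$, and to $K^{k,r}$. The integrand of $K^{k,r}$ is a polynomial times $U^{-d/2-|k|}$, and the derivatives in $S$ act only on units and polynomial coefficients.

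The poles then lie where

$$
|X|-\Big(\frac d2+|k|\Big)L(X)+\sum_{\ell\in X}\alpha_\ell\in\{0,-1,\dots\}. \tag{A2}
$$

At $\alpha=0$ this is impossible if $L(X)=0$. If $L(X)>0$, it requires that $d$ is not generic.

### 3. Hard amplitudes

By Kirchhoff's formula, $R_{ij}$ is a polynomial divided by $U_h$. So the integrand of (2.2) is a polynomial times $U_h^{-d/2-|k|}$. With the regulators, the integral converges for $\mathrm{Re}\,d<0$, $\mathrm{Re}\,\alpha_\ell\ge0$ and large $\mathrm{Re}\,\kappa_\ell$.

Treat the short chains as above, with leading value $1$. On long lines put $y_\ell=s_\ell\in(0,\infty)$. Order the free variables together with $\zeta_{i_0}=1$, and use the ratios $t_i$ of consecutive entries.

For $i<i_0$, the poles are those of (A2). For $i\ge i_0$, the lines of $X=h\setminus h_i$ are all long and carry the factor $1/t_i$. The polynomial $U_h$ carries $t_i^{L(h_i)-L(h)}$. The exponent of $t_i$ is thus

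$$
\sum_{\ell\in X}(\kappa_\ell-\alpha_\ell)+\frac d2\big[L(h)-L(h\setminus X)\big]+\text{integer}. \tag{A3}
$$

Appendix B gives the meromorphic continuation. Every polar hyperplane involves $\alpha$, so we may put $\kappa=0$.

Differentiation gives $\partial H/\partial M_\ell=-\kappa_\ell\,H|_{\kappa_\ell\to\kappa_\ell+1}$, which vanishes at $\kappa=0$. Rescaling all lengths together with all $M_\ell$ then proves part 1 of Lemma 1.

Suppose next that the integrand of (2.2) is a finite sum of terms, each homogeneous in a fixed nonempty set $X$ of long lines. Rescale these lines and their $M_\ell$ by $\rho$. At $\kappa=0$ each integrated term is unchanged, and it is also multiplied by $\rho^{\,\mathrm{const}+\sum_X\alpha_\ell}$. Hence it vanishes.

This applies to a long cut line, since $U_h$ does not depend on it while $R$ and $\tau$ are affine in it. It also applies to a set of long lines that meets the rest in at most one vertex, since then $U_h$ factorizes and the resistances add. This proves part 2.

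If $h$ has no long cut line, the bracket in (A3) is positive. For generic $d$, neither (A2) nor (A3) then gives a pole at $\alpha=\kappa=0$. This proves part 3.

## APPENDIX B: INTEGRALS WITH A MONOMIAL CONSTRAINT

Series for integrals of this kind are classical [19]. We give a direct proof, because we need the dependence on the parameters.

Let $\Phi(t,w)$ be a polynomial times a product of complex powers of units. Consider the integral over the unit cube

$$
E(\lambda)=\int\prod_{i=1}^lt_i^{a_i}\frac{dt_i}{t_i}\prod_jw_j^{b_j}\frac{dw_j}{w_j}\;\delta\Big(\ln\lambda-\sum_i\ln t_i\Big)\,\Phi(t,w), \tag{B1}
$$

defined at first for $\mathrm{Re}\,b_j>0$.

**Lemma 2.** There is $\lambda_0>0$, depending only on the units, such that

$$
E(\lambda)=\sum_i\lambda^{a_i}E_i(\lambda)\qquad(0<\lambda<\lambda_0).
$$

Each $E_i$ is holomorphic in $|\lambda|<\lambda_0$ and meromorphic in the exponents. Its poles have bounded order, and lie on the hyperplanes $a_i-a_{i'}\in\mathbb Z$ with $i'\neq i$, and $b_j\in\{0,-1,\dots\}$.

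*Proof.* By compactness there is $0<\eta<\frac12$ such that all units have positive real part when each variable lies in $[0,1]$ or in the complex disc of radius $2\eta$. Split every integration at $\eta$, and put $\lambda_0=\eta^l$. For $\lambda<\lambda_0$, the set $I$ of indices with $t_i<\eta$ is nonempty.

Fix the variables that exceed $\eta$. Divide the others by $\eta$, and expand $\Phi$ in them. By Cauchy's inequality, the coefficients of total degree $q$ are $O(2^{-q})$, locally uniformly in the exponents.

A small variable $w_j$ contributes a factor $1/(b_j+k)$ with an integer $k\ge0$. The rescaled variables $\xi_i$, $i\in I$, have the product

$$
x=\lambda\,\eta^{-|I|}\prod_{i\notin I}t_i^{-1}\le\lambda/\lambda_0<1 .
$$

For distinct exponents $c_i=a_i+k_i$,

$$
\int_{[0,1]^I}\prod_{i\in I}\xi_i^{c_i}\frac{d\xi_i}{\xi_i}\;\delta\Big(\ln x-\sum_{i\in I}\ln\xi_i\Big)=\sum_{i\in I}x^{c_i}\prod_{i'\in I\setminus\{i\}}\frac1{c_{i'}-c_i}. \tag{B2}
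$$

This is the convolution formula for exponentials in the variables $-\ln\xi_i$.

Extract $\lambda^{a_i}$ from the term with index $i$, and multiply by $\prod_{i'\ne i}\sin\pi(a_{i'}-a_i)\big/\prod_j\Gamma(b_j)$. This cancels every denominator, with bounds that are locally uniform in the exponents and uniform in the $k$'s. The remaining series converges geometrically for complex $|\lambda|<\lambda_0$. Integration of the other variables over $[\eta,1]$ preserves these properties. ∎

Without constrained variables, the same proof gives the meromorphic continuation in the $b_j$. If there are several disjoint groups of variables, with products $\lambda_1,\lambda_2,\dots$, we apply (B2) to each group. The result is then a finite sum of products of powers of the $\lambda_j$, times functions holomorphic in a polydisc.
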